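\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\dr}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sG}{{\mathsf G}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pg}{\paragraph}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
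\newtheorem{thm}[prop]{Theorem}
\newtheorem{df}[prop]{Definition}

\begin{document}

\title{Rigidity of triangulated hyperbolic cone-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hyperbolic cone-manifold is ``triangulated'' if the complement of its singular locus is glued from finitely many ideal tetrahedra. We consider such structures on the algebraic component of the complete structure, with a fixed direction of spinning, and show that their cone angles determine their holonomy. There is no bound on the angles, and the triangulations need not be the same. Thurston's Dehn surgery coefficients also determine the holonomy.

Both statements follow from a more general one: the volume of any angle structure, on any ideal triangulation, lies below the tangent plane to the volume at any such hyperbolic structure. The proof uses a Wronskian for the difference equations satisfied by a state integral. This Wronskian is invariant under 2--3 moves, even through triangulations which carry no angle structure.

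\bigskip
\begin{center}{\bf R\'esum\'e}\end{center}

On consid\`ere les vari\'et\'es hyperboliques coniques triangul\'ees par des t\'etra\`edres id\'eaux, sur la composante alg\'ebrique de la structure compl\`ete. Le sens d'enroulement \'etant fix\'e, leurs angles d\'eterminent leur holonomie, sans borne sur les angles et ind\'ependamment de la triangulation. Cela r\'esulte d'une propri\'et\'e de concavit\'e globale du volume.
\end{abstract}

\section{Introduction}

\pg{Angles and cone-manifolds.}
Schlenker \cite{S} proved that a strictly hyperideal circle pattern on the boundary of a geometrically finite hyperbolic 3-manifold is determined, along with the manifold, by its combinatorics and angles. He obtains a convex core by doubling, and applies a theorem of Otal \cite{BO}. That theorem rests in turn on the local rigidity of cone-manifolds with angles at most $2\pi$, due to Hodgson and Kerckhoff \cite{HK}.

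The general question behind this argument is whether a hyperbolic cone-manifold is determined by its topology and its cone angles. Kojima \cite{Ko} showed that it is when the angles are at most $\pi$, by decreasing them to $0$. For larger angles this deformation can degenerate \cite{Yo}, and above $2\pi$ even infinitesimal rigidity can fail \cite{Iz}.

A second method, also discussed in \cite{S}, uses the concavity of the volume of ideal or hyperideal tetrahedra. It needs no bound on the angles, but it only compares structures carried by one and the same triangulation. Our purpose is to compare structures carried by different triangulations.

\pg{Ideal triangulations.}
Let $N$ be a compact, connected, oriented 3-manifold with non-empty boundary made of tori, whose interior has a complete hyperbolic metric of finite volume $\vol(N)$. We call {\it cusps} the boundary components of its universal cover.

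\begin{df}
An {\bf angle structure} $\alpha$ on an ideal triangulation $T$ of $N$ gives each tetrahedron three positive angles with sum $\pi$, one for each pair of opposite edges, so that the angles around each edge of $T$ add up to $2\pi$. Its {\bf volume} $V(\alpha)$ is the total volume of the ideal tetrahedra with those angles. It is a {\bf positive solution} if the shapes $z$ of these tetrahedra satisfy Thurston's edge equations; we then denote it by $z$.
\end{df}

A positive solution defines a hyperbolic metric on the interior of $N$, in general incomplete. It has a holonomy representation $\pi_1N\to PSL_2(\C)$ and an equivariant map $\dev_z$ from the cusps to $\C P^1$. The logarithmic holonomy of the boundary tori is a class $h(z)\in H^1(\dr N;\C)$. Its imaginary part $\theta$ is defined for every angle structure, as a signed sum of angles.

Choose a basis $\mu_k,\lambda_k$ on each torus, and let $u_k,v_k$ be the values of $h(z)$ on it. We orient the basis so that $\im (dv_k/du_k)>0$ at the complete structure. The differential of the volume at $z$ is then the linear form
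$$\sigma_z(\vartheta)=\frac12\sum_k\big(\re v_k\cdot\vartheta(\mu_k)-\re u_k\cdot\vartheta(\lambda_k)\big),\qquad \vartheta\in H^1(\dr N;\R).$$

\begin{df}
A positive solution $z$ is {\bf regular} if it is a limit of positive solutions $\tilde z$ on $T$ for which $\dev_{\tilde z}$ is injective.
\end{df}

This is a condition on the component containing $z$, and it holds on the one used in hyperbolic Dehn surgery. Indeed, consider the irreducible component of the variety defined by the edge equations which contains the complete structure. Two distinct cusps have distinct images at the complete structure, so their images agree only on a proper subvariety of this component. Hence every positive solution on it is regular.

\pg{Some examples.}
We begin with three consequences of the main result.

Let $\Sigma$ be a link in a closed oriented 3-manifold $M$, and $N$ its exterior. A hyperbolic cone-metric singular along $\Sigma$ is {\it triangulated} if it is the completion of the metric defined by a positive solution. The tetrahedra spin around each component of $\Sigma$ in one of two directions. This orients the meridian $\mu_k$ so that $u_k=i\theta_k$ and $\re v_k=-l_k$, where $\theta_k>0$ is the cone angle and $l_k$ the length.

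\begin{thm}\label{tm:cone}
Let $g,g'$ be cone-metrics on $(M,\Sigma)$, triangulated by regular positive solutions on two ideal triangulations, and spinning in the same directions. Suppose that each component of $\Sigma$ has either the same cone angle or the same length for $g$ and $g'$. Then $g$ and $g'$ have conjugate holonomies, the same volume, and the same angles and lengths on all components.
\end{thm}

The angles may exceed $\pi$, and even $2\pi$. The next statement concerns Thurston's Dehn surgery coefficients, the real numbers $(p_k,q_k)$ such that $p_ku_k+q_kv_k=2\pi i$ (or $\infty$ when $u_k=v_k=0$).

\begin{thm}\label{tm:dehn}
Two regular positive solutions, on any two ideal triangulations of $N$, which have the same Dehn surgery coefficients have conjugate holonomies.
\end{thm}

The third statement bounds the effect of drilling.

\begin{thm}\label{tm:drill}
If a cone-metric $g$ on $(M,\Sigma)$ is triangulated by a regular positive solution, then
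$$\vol(N)<\vol(g)+\frac12\sum_k\theta_kl_k .$$
\end{thm}

For a simple closed geodesic of length $l$ in a hyperbolic manifold $M$, this reads $\vol(N)<\vol(M)+\pi l$. Bridgeman \cite{Br} conjectured this bound, which fails in general \cite{Ag}. So each counterexample is a geodesic about which no regular positive spun triangulation exists.

\pg{The main result.}

\begin{thm}\label{tm:main}
Let $z$ be a regular positive solution on an ideal triangulation $T$ of $N$, and let $\alpha'$ be an angle structure on any ideal triangulation $T'$ of $N$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:main}
V(\alpha')\leq V(z)+\sigma_z\big(\theta(\alpha')-\theta(z)\big).
\end{equation}
\item If equality holds and $\alpha'$ is a regular positive solution $z'$, then $h(z')=h(z)$, and the holonomies of $z$ and $z'$ are conjugate.
\end{enumerate}
\end{thm}

The three theorems above follow quickly. For two regular positive solutions $z,z'$, adding (\ref{eq:main}) to the inequality with $z$ and $z'$ exchanged gives
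$$\sum_k\im\Big(\overline{(u_k'-u_k)}\,(v_k'-v_k)\Big)\geq0,$$
and if the sum vanishes both inequalities are equalities. In Theorems \ref{tm:cone} and \ref{tm:dehn}, the numbers $u'_k-u_k$ and $v'_k-v_k$ are linearly dependent over $\R$ for each $k$, so every term vanishes and part (2) applies.

For Theorem \ref{tm:drill}, pass to a finite cover in which the complete structure is a positive solution $z'$ on some triangulation; such a cover exists by \cite{LST}. Regularity passes to covers, $z'$ is regular, and $h(z')=0\neq h(z)$. So (\ref{eq:main}) is strict, and it gives the result after division by the degree.

\pg{What is not proved.}
These results fall short of global rigidity for all cone-manifolds with angles at most $2\pi$, in three ways. Some cone-manifolds are not triangulated \cite{FPS}. We do not know whether every positive solution is regular. Finally we determine the holonomy, and do not prove that two metrics with the same holonomy are isometric.

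\pg{Relation to other results.}
When $T'=T$, Theorem \ref{tm:main} is the concavity principle of Casson and Rivin \cite{Ri,FG}. Rigidity on a fixed triangulation is developed in \cite{Ch,LY}. For the complete structure, (\ref{eq:main}) reduces to the inequality proposed by Casson \cite[Section 6.4]{FG}. Our concern is the incomplete case, where Mostow rigidity and its volume versions are not available. There, (\ref{eq:main}) gives the ``level'' form of Casson's inequality, proposed by Ben Aribi and Wong \cite[Conjecture 1.19]{BW}, whenever the cone structure is triangulated and regular.

The state integral we use is that of Kashaev, Luo and Vartanov \cite{KLV}, a relative of the one in \cite{AK}. The idea that the decay of such integrals bounds the volume of angle structures is in \cite{BW}; see also \cite{Wo}. The obstacle to changing triangulations, pointed out in \cite{LMSWY}, is that the integral can diverge on intermediate triangulations.

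We get around this by shifting the angles until the integral converges, and pairing it with a formal solution of the adjoint difference equations. The difference equations come from Dimofte \cite{Di}, and formal solutions invariant under 2--3 moves appear in \cite{GSW}. The pairing is a $q$-analog of the classical B\'ezoutian, and its use here is the new ingredient.

\section{Angle structures and 2--3 moves}

This section reduces Theorem \ref{tm:main} to a statement on triangulations joined by moves, which is proved in Sections 3 and 4.

\pg{The space of angles.}
Consider a triangulation with $n$ tetrahedra. Let $\sA\subset\R^{3n}$ be the affine space of real angles with sum $\pi$ in each tetrahedron, $E$ its direction, $\Delta\subset\sA$ the set of positive angles, and $\sG\subset\sA$ the subspace where the sum around each edge is $2\pi$.

The orientation orders the angles of each tetrahedron cyclically, so that its shapes satisfy $z_1+z_2^{-1}=1$, with $z_1=e^{i\alpha_1}\sin\alpha_2/\sin\alpha_3$ for positive angles. The space $E$ has the symplectic form $\omega(y,y')=\sum(y_1y_2'-y_2y_1')$, summed over the tetrahedra. The volume $V$ is the sum of the Lobachevsky function $\cL$ over the $3n$ angles, where $\cL'(x)=-\log(2\sin x)$.

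We use the following classical facts, see \cite{NZ,Ch,FG}.
\begin{itemize}
\item[(A)] The map $\theta:\sG\to H^1(\dr N;\R)$ is affine and onto. Choose a primitive class $\gamma_k$ on each torus. The vectors tangent to $\sG$ along which all $\theta(\cdot)(\gamma_k)$ are constant form a rational Lagrangian subspace of $E$.
\item[(B)] The Hessian of $V$ on $\Delta$ is negative definite. An angle structure is a positive solution $z$ if and only if it is a critical point of $V$ on its fiber of $\theta$. In that case $dV=\sigma_z\circ d\theta$ along $\sG$.
\item[(C)] The positive solutions form a complex manifold.
\end{itemize}

By (B), $\theta$ is a local coordinate on the positive solutions. In this coordinate the volume has differential $\sigma_z$ and negative definite Hessian. By (C), the equation $\dev_z(c)=\dev_z(c')$ defines an analytic subset for each pair of cusps $c\neq c'$. So, by Baire's theorem, the regular solutions form an open set, in which those with injective $\dev_z$ are dense.

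\pg{Moves.}
Consider a 2--3 move from $T_-$ to $T_+$. Let $(b_j,a_j,c_j)$, $j=1,2,3$, be the angles of the three new tetrahedra in cyclic order, with $c_j$ at the new edge. When $c_1+c_2+c_3=2\pi$, they induce on the two old tetrahedra the angles
\begin{equation}\label{eq:p}
(a_2+b_3,\ a_3+b_1,\ a_1+b_2)\quad\mbox{and}\quad(a_1+b_3,\ a_3+b_2,\ a_2+b_1),
\end{equation}
again in cyclic order. This defines an affine map $p$ onto $\sA_-$, whose fibers are the lines $(a_j+x,b_j-x)$. It preserves positivity, the angle sums at the old edges, and $\theta$.

A triangulation is {\it essential} if each edge of its universal cover joins two distinct cusps. A triangulation with an angle structure is essential \cite[Theorem 6.1]{HRST}.

\begin{thm}[Kalelkar, Schleimer, Segerman \cite{KSS}]\label{tm:kss}
Consider the essential ideal triangulations of $N$ which admit a 2--3 move to an essential triangulation. Any two of them are joined by 2--3 and 3--2 moves through essential triangulations.
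\end{thm}

The statement which remains to be proved is the following.

\begin{thm}\label{tm:path}
Let $T,T'$ be joined by 2--3 and 3--2 moves through essential triangulations. Let $z$ be a positive solution on $T$ with $\dev_z$ injective. Let $\alpha'$ be an angle structure on $T'$ such that $\theta(\alpha')-\theta(z)$ is a rational class. Then (\ref{eq:main}) holds. If equality holds and $\alpha'$ is a positive solution $z'$ with $\sigma_{z'}=\sigma_z$, then $\dev_{z'}=\dev_z$ up to a M\"obius transformation.
\end{thm}

\pg{Proof of Theorem \ref{tm:main} from Theorem \ref{tm:path}.}
We first remove the hypothesis on moves. In the universal covers of $T$ and $T'$ each tetrahedron has four distinct vertices, so it is not glued to itself. By residual finiteness, the same is true in some finite cover of $N$. Since there are more than four cusps, some two adjacent tetrahedra of the universal cover have different vertex sets. In the finite cover, the 2--3 move across their common face is essential. So Theorem \ref{tm:kss} applies there. The other hypotheses of Theorem \ref{tm:path} lift, and both sides of (\ref{eq:main}) are multiplied by the degree. Thus Theorem \ref{tm:path} holds for any $T,T'$.

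To get (1), approximate $z$ by solutions with injective $\dev$, and then $\alpha'$ by angle structures satisfying the rationality condition. This is possible because $\theta$ is an open map.

For (2), let $v(\vartheta)$ and $v'(\vartheta)$ be the volumes of the positive solutions near $z$ and $z'$, in the coordinate $\theta$. By (1), the function
$$\vartheta\mapsto v(\vartheta)+dv_\vartheta\big(\theta(z')-\vartheta\big)$$
has a local minimum at $\theta(z)$. The Hessian of $v$ is non-degenerate, so $\theta(z')=\theta(z)$. Applying (1) in both directions now gives $v=v'$ near this point. So the corresponding solutions have the same $\sigma$, hence the same $h$. For a dense set of $\vartheta$, Theorem \ref{tm:path} shows that their holonomies are conjugate. By continuity, the holonomies of $z$ and $z'$ have the same character.

These holonomies are irreducible. Indeed, if one fixed a point of $\C P^1$, we could write the volume of each tetrahedron as the alternating sum of the volumes of the cones from that point over its faces. The cones would cancel in pairs, and the total volume would be $0$. Irreducible representations with the same character are conjugate \cite{HP}, and (2) follows.

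\section{Difference equations and their Wronskian}

We keep the data of Theorem \ref{tm:path}, and choose primitive classes $\gamma_k$ on which $\theta(\alpha')-\theta(z)$ vanishes. To each triangulation in the sequence we attach:
\begin{itemize}
\item The affine subspace $\sB\subset\sG$ where $\theta(\cdot)(\gamma_k)=\theta(z)(\gamma_k)$ for all $k$. Its direction $\Lambda$ is Lagrangian.
\item The affine function $f=\sigma_z(\theta(\cdot)-\theta(z))$ on $\sB$.
\item The lattice $\Gamma\simeq\Z^n$, image of $E\cap\Z^{3n}$ in $E/\Lambda$.
\item The shapes $\zeta$ given to the tetrahedra by $\dev_z$. They are different from $0,1,\infty$, and $\zeta=z$ on $T$.
\end{itemize}
For a move, $\sB_+=p^{-1}(\sB_-)$ and $f_+=f_-\circ p$. On intermediate triangulations, $\sB$ may well be disjoint from $\Delta$.

\pg{The quantum torus.}
Let $\eta>0$, $q=e^{2i\eta}$ and $\kappa=1+\eta/\pi$. We consider functions of complex angles $\varphi$ with sum $\pi+\eta$ in each tetrahedron. For one tetrahedron, put
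$$(Z_1F)(\varphi_1,\varphi_2,\varphi_3)=e^{i\varphi_1}F(\varphi_1,\varphi_2+\eta,\varphi_3-\eta),$$
and define $Z_2,Z_3$ cyclically. Let $X=Z_1$, $Y=Z_2^{-1}$ and $P=1-X-Y$. Then
$$YX=qXY,\qquad Z_1Z_2Z_3=-q .$$
Starting the cyclic order at the second angle replaces $P$ by $-Z_2P$. We write $X_j,Y_j,P_j$ for the operators of the $j$-th tetrahedron. Those of different tetrahedra commute.

A {\it monomial} is an element of the group generated by all the $Z$'s. It has the form
$$(aF)(\varphi)=c_a(\varphi)F(\varphi+\eta\nu_a),\qquad \nu_a\in E\cap\Z^{3n},\qquad c_a(\varphi+y)=e^{i\omega(y,\nu_a)}c_a(\varphi).$$
Its {\it degree} is the class of $\nu_a$ in $\Gamma$. The monomials of degree $0$ commute with each other. For such a monomial, $c_a$ is constant on $\kappa\sB+i\Lambda$, because $\Lambda$ is isotropic. So
$$\chi(a)=c_a\,e^{-df(\nu_a)}$$
is a character of this group. Each $\chi(a)$ is the exponential of an affine function of $\eta$.

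Let $\cQ$ be the algebra generated by the $X_j^{\pm1},Y_j^{\pm1}$, and consider the right $\cQ$-module
$$\cN=\cQ\Big/\sum_{\deg a=0}(a-\chi(a))\,\cQ .$$
It has a basis made of one monomial in each degree. The {\it support} of an element is the set of degrees occurring in it.

In this section $\eta$ is a formal variable, and the coefficients are in $\cO=\C[[\eta]]$. At $\eta=0$, $\cN$ is the ring of functions on the variety $\TT\simeq(\C^*)^n$ defined in $(\C^*)^{2n}$ by the equations $a=\chi(a)$. A collection of shapes gives the point $X_j=z_1$, $Y_j=z_2^{-1}$ of $(\C^*)^{2n}$, at which all $P_j$ vanish.

\pg{The algebra of a move.}
Number the three new tetrahedra of $T_+$ as $1,2,3$. The {\it level} of a monomial is its total exponent in $X_j,Y_j$, $j\leq3$. It is the amount by which $\nu_a$ decreases $c_1+c_2+c_3$, so it only depends on the degree. Put
$$A_1=Y_3X_1^{-1},\quad A_2=X_3Y_2^{-1},\quad A_1'=X_3Y_1^{-1},\quad A_2'=Y_3X_2^{-1},\quad H=\prod_{j=1}^3X_jY_j^{-1}.$$
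By (\ref{eq:p}), on functions of $p(\varphi)$ the pairs $(A_2,A_1)$ and $(A_1',A_2')$ act as the operators $(X,Y)$ of the two old tetrahedra. The $A_j$ commute with the $A_j'$. The old operators $P$ become
$$R=1-A_1-A_2,\qquad R'=1-A_1'-A_2'.$$
The monomial $H$ translates along the fibers of $p$ and commutes with all monomials of level $0$. On $\kappa\sB_+$ we have $\sum(a_j+b_j)=\pi+\eta$, which gives $\chi(H)=e^{i(\pi+4\eta)}=-q^2$.

The shifts of these five monomials, together with those of the other tetrahedra, form a basis of the lattice of shifts of level $0$. Therefore $\Gamma_-$ and $\cN_-$ are identified with the parts of level $0$ of $\Gamma_+$ and $\cN_+$.

Write $\equiv$ for congruence modulo $(H+q^2)\cQ$. Congruent elements act in the same way on $\cN_-\subset\cN_+$. Let $G=-X_3Y_1^{-1}Y_2^{-1}$, which has level $-1$, and $D_j=X_j+Y_j$.

\begin{lemma}\label{lm:ident}
We have
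\begin{gather}
R\equiv P_3-A_1P_1-A_2P_2,\qquad R'\equiv P_3-A_1'P_1-A_2'P_2,\label{eq:one}\\
R-R'\equiv G(P_2-P_1),\quad R'A_1-RA_1'\equiv G(P_3-P_2),\quad R'A_2-RA_2'\equiv G(P_1-P_3).\label{eq:two}
\end{gather}
\end{lemma}

\begin{proof}
Let $G'=Y_3X_1^{-1}X_2^{-1}$. Since $XY^{-1}X^{-1}=qY^{-1}$, we have $HG'=-q^2G$, so $G\equiv G'$. Expanding,
$$P_3-A_1P_1-A_2P_2=R+A_1Y_1+A_2X_2=R+(G'-G)X_2Y_1 .$$
Exchanging the indices $1$ and $2$ gives the second part of (\ref{eq:one}). Replacing $G$ by $G'$ in the products $GX_1$, $GX_2$ and $GY_3$, we find
\begin{equation}\label{eq:GD}
GD_1\equiv A_2'-A_2,\qquad GD_2\equiv A_1-A_1',\qquad GD_3\equiv A_1A_2'-A_2A_1' .
\end{equation}
The three congruences (\ref{eq:two}) are the differences of these.
\end{proof}

\begin{lemma}\label{lm:trans}
For each triangulation of the sequence, $\zeta$ lies in $\TT$, and $P_1,\dots,P_n$ are local coordinates on $\TT$ at $\zeta$.
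\end{lemma}

\begin{proof}
Start with $T$. At $\eta=0$, the value of a monomial $a$ on shapes with angles $\alpha\in\Delta$ is $c_a(\alpha)e^{-dV_\alpha(\nu_a)}$. So the shapes of any critical point of $V-f$ on $\sB\cap\Delta$ lie in $\TT$. By (B), $z$ is such a point.

Let $w$ be a tangent vector to $\TT$ at $z$, killed by all $dP_j$. In logarithmic coordinates, the tangent space of $\TT$ is the complexification of a real Lagrangian subspace for $\sum d\log X_j\wedge d\log Y_j$. So this form vanishes on $(w,\bar w)$. But the $j$-th component of $w$ is $t_j(Y_j,-X_j)$ for some $t_j\in\C$, so the value of the form is $2i\sum|t_j|^2\im X_j$. All $\im X_j$ are positive, and so $w=0$.

Now consider a move. The shape at an edge of an old tetrahedron is the product of the shapes of the two new tetrahedra which subdivide it there. The product of the three shapes at the new edge is $1$. This means that the $A_j,A'_j$ take at $\zeta_+$ the values prescribed by $\zeta_-$, and that $H(\zeta_+)=-1$. So $\zeta_+\in\TT_+$ if and only if $\zeta_-\in\TT_-$.

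Write $\TT_+=\TT_-\times\C^*$, the level being the exponent of the last coordinate. By Lemma \ref{lm:ident}, the ideals $(P_1,P_2,P_3)$ and $(P_1,R,R')$ coincide. The functions $R,R'$ are defined on $\TT_-$. The function $P_1=1-D_1$ has non-zero derivative along $\C^*$ at $\zeta_+$, because $D_1$ has level $1$ and value $1$. So the second assertion also holds for $T_+$ if and only if it holds for $T_-$.
\end{proof}

\pg{Formal solutions.}
Let $\widehat\cN$ be the module of all formal sums of monomials, indexed by $\Gamma$. Its Koszul complex is $\widehat\cN\otimes\bigwedge(\xi_1,\dots,\xi_n)$, with
$$\dr(x\,\xi_{j_1}\wedge\dots\wedge\xi_{j_s})=\sum_i(-1)^{i-1}xP_{j_i}\ \xi_{j_1}\wedge\dots\widehat{\xi_{j_i}}\dots\wedge\xi_{j_s}.$$
A cycle of top degree is an element $g$ with $gP_j=0$ for all $j$.

Choose monomials $M_1,\dots,M_n$ whose degrees form a basis of $\Gamma$, scale them by complex numbers to have value $1$ at $\zeta$, and put $M^m=M_1^{m_1}\cdots M_n^{m_n}$. Let $\cW\subset\widehat\cN$ be the set of sums
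$$\sum_{m\in\Z^n}w(m)M^m,\qquad w\in\C[m_1,\dots,m_n][[\eta]].$$
Reordering monomials, or removing one of degree $0$, only produces constants and factors $\exp(\eta\cdot\mbox{polynomial in }m)$. Hence $\cW$ is a submodule, independent of the choices.

An element of $\cQ$ with non-zero value at $\zeta$ acts injectively on $\cW$. Indeed, at $\eta=0$ it acts on $w$ by this value plus an operator which lowers the degree.

\begin{lemma}\label{lm:formal}
The solutions $g\in\cW$ of $gP_1=\dots=gP_n=0$ form a free $\cO$-module of rank one. It has a generator equal to $\sum M^m$ at $\eta=0$.
\end{lemma}

\begin{proof}
Taking the constant term of a product identifies $\cW/\eta\cW$ with the linear forms on $\C[\TT]$ which vanish on a power of the maximal ideal of $\zeta$. By Lemma \ref{lm:trans} this is a polynomial ring in $n$ variables, on which the $P_j$ act as the partial derivatives. Its Koszul complex is a de Rham complex, so the homology is $\C\cdot\sum M^m$ in degree $n$, and $0$ in other degrees.

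If $gP_j=\eta^sx_j$ for all $j$, then the $x_j$ define a cycle of degree $n-1$. Modulo $\eta$ it is a boundary, so we can correct $g$ at order $s$. This gives existence. Uniqueness follows by subtracting multiples of this solution, order by order.
\end{proof}

\pg{The Wronskian.}
We now turn $g$ into a finitely supported element which can be moved anywhere in $\Gamma$. For $n=1$, evaluating it on a solution of the difference equation gives the usual discrete Wronskian.

Given $r>0$ and $t\in\Gamma$, write $x\sim_tx'$ if $x-x'=\sum x_jP_j$ with all $x_j$ supported within distance $r$ of $t$.

\begin{prop}\label{pr:wronskian}
There are a constant $r$ and, for each triangulation of the sequence, elements $e_t\in\cN$, $t\in\Gamma$, such that:
\begin{enumerate}
\item $e_t$ is supported within distance $r$ of $t$.
\item $e_t\sim_te_{t'}$ when $t'-t$ belongs to a fixed basis of $\Gamma$.
\item For each move and each $t\in\Gamma_-$, we have $e_t^+\sim_te_t^-$ in $\cN_+$.
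\item At $\eta=0$, the function $e_0$ is non-zero at $\zeta$, and vanishes at every other common zero of the $P_j$ in $\TT$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct the $e_t$, and then check their properties.

\step{1. Construction.}
Choose coordinates $m_1,\dots,m_n$ on $\Gamma$. Let $\cC^j$ be the complex of families $(c_t)_{t\in\Gamma}$ of Koszul chains for which there is a constant $r$ such that each $c_t$ is supported in $\{|m_i-t_i|\leq r\mbox{ for }i\leq j\}$.

Given a cycle $c$ of $\cC^{j-1}$, choose $c^+\in\cC^{j-1}$ which equals $c$ where $m_j-t_j$ is large and $0$ where $t_j-m_j$ is large, uniformly in $t$. One choice is the truncation $\tau_jc$ to $\{m_j\geq t_j\}$. Then $\dr c^+$ is a cycle of $\cC^j$. Its class does not depend on $c^+$, and it vanishes if $c=\dr b$, since we can take $c^+=\dr\tau_jb$. We obtain maps
$$\delta_j:H_s(\cC^{j-1})\to H_{s-1}(\cC^j).$$
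Because $c^+$ can be chosen freely, these maps commute with translations of the index $t$. For the same reason they commute with {\it local} chain maps, those for which the output in a given degree only depends on the input within a bounded distance.

The generator $g$ of Lemma \ref{lm:formal} gives a constant family in $\cC^0$. Let $(e_t)$ represent $\delta_n\cdots\delta_1g\in H_0(\cC^n)$. Then (1) holds, and (2) holds because the constant family is translation invariant.

\step{2. The class of $(e_t)$ is independent of the choices, up to a unit of $\cO$.}
Replacing $m_j$ by $m_j+m_i$ with $i<j$ changes nothing. Replacing $m_j$ by $-m_j$ changes the sign. To exchange $m_j$ and $m_{j+1}$, note that for a cycle $c$ of $\cC^{j-1}$ the chain
$$\dr(\tau_j\tau_{j+1}c)-\tau_j\dr(\tau_{j+1}c)-\tau_{j+1}\dr(\tau_jc)$$
lies in $\cC^{j+1}$. Taking its boundary shows that the exchange changes the sign. These operations generate $GL_n(\Z)$.

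Changing the first angle of a tetrahedron multiplies $P_j$ on the left by a monomial. This gives a local isomorphism of Koszul complexes, which is the identity in degree $0$ and preserves $\cW$.

\step{3. Proof of (4).}
Set $\eta=0$. Multiplication by a function $a\in\C[\TT]$ is now a local chain map, and $ga=a(\zeta)g$. So $e_0\cdot(a-a(\zeta))$ lies in the ideal of the $P_j$. This shows that $e_0$ vanishes at their other common zeros.

Write $P_j=\sum_iQ_{ji}(1-M_i)$. By Lemma \ref{lm:trans}, $\det Q(\zeta)\neq0$. The matrix $Q$ defines a local chain map to the Koszul complex of the $1-M_i$. It is the identity in degree $0$, and multiplies $g$ by $\det Q(\zeta)$. In that complex our construction takes $\sum M^m$ to $\pm M^t$. Hence $e_0(\zeta)=\pm\det Q(\zeta)\neq 0$.

\step{4. Proof of (3).}
Define a map $\Phi$ from the Koszul complex of $T_-$ to that of $T_+$ by $\Phi(x)=x$ and
\begin{align*}
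\Phi(x\,\xi_R)&=x\,(\xi_3-A_1\xi_1-A_2\xi_2),\\
\Phi(x\,\xi_{R'})&=x\,(\xi_3-A_1'\xi_1-A_2'\xi_2),\\
\Phi(x\,\xi_R\wedge\xi_{R'})&=xG\,(\xi_2\wedge\xi_3+\xi_3\wedge\xi_1+\xi_1\wedge\xi_2).
\end{align*}
Extend it by exterior multiplication with the $\xi_j$ of the other tetrahedra. It is local, and (\ref{eq:one}) and (\ref{eq:two}) say exactly that it is a chain map.

Let $g_+^{(s)}$ be the part of level $s$ of the generator $g_+$. Then $g_+^{(s)}D_j=g_+^{(s+1)}$ for $j=1,2,3$. Put $g_-=g_+^{(-1)}G^{-1}$, an element of $\cW_-$ which is non-zero at $\eta=0$. It is killed by the $P_j$ of the other tetrahedra, and $g_-G(P_i-P_j)=0$ for $i,j\leq3$. So (\ref{eq:two}) gives
$$g_-R=g_-R',\qquad (g_-R)(A_1-A_1')=0 .$$
By (\ref{eq:GD}), the value of $A_1-A_1'$ at $\zeta$ is $G(\zeta)\neq0$. Hence $g_-R=g_-R'=0$, and $g_-$ is a generator for $T_-$.

Take the level as first coordinate on $\Gamma_+$, and consider only indices $t$ of level $0$. Let $\tau g_+$ be the truncation of $g_+$ to levels $\geq-1$. Then $(\tau g_+)P_j$ equals $g_-G$ for $j\leq3$, and $0$ for the other $j$. So the boundary of $\tau g_+\,\xi_1\wedge\dots\wedge\xi_n$ is the image under $\Phi$ of the top cycle $g_-$. In other words $\delta_1g_+=\Phi(g_-)$. The remaining $\delta_j$ commute with $\Phi$, and we get (3) for these choices.

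By step 2, it suffices to rescale the families by units, one after the other along the sequence, to obtain (3) for all moves.
\end{proof}

\section{State integrals}

\pg{The double sine function.}
Now $\eta$ is a small positive number. Let $S$ be the hyperbolic gamma function with periods $\pi$ and $\eta$. It is meromorphic, and on the strip $0<\re(\varphi+\eta/2)<\pi+\eta$ it is given by
$$\log S(\varphi+\eta/2)=\int_0^\infty\left(\frac{\sinh((\pi-2\varphi)x)}{2\sinh(\pi x)\sinh(\eta x)}-\frac{\pi-2\varphi}{2\pi\eta x}\right)\frac{dx}x .$$
It satisfies $S(\varphi+\eta)=2\sin\varphi\cdot S(\varphi)$ and $S(\varphi)S(\pi+\eta-\varphi)=1$. We also need the hyperbolic beta integral, see \cite{KLV}: if the $a_j,b_j$ have positive real parts and $\sum_{j=1}^3(a_j+b_j)=\pi+\eta$, then
\begin{equation}\label{eq:beta}
\int_\R\prod_{j=1}^3S(a_j+iy)S(b_j-iy)\,dy=\sqrt{\pi\eta}\prod_{j,k=1}^3S(a_j+b_k).
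\end{equation}

Replacing $\sinh(\eta x)$ by $\eta x$ in the formula for $\log S$ gives $-\cL(\varphi)/\eta$. Since $|1/\sinh x-1/x|\leq x/6$, we obtain
\begin{equation}\label{eq:S}
\log S(\varphi+\eta/2)=-\cL(\varphi)/\eta+O\big(\eta(1+|\im\varphi|)\big),
\end{equation}
uniformly for $\re\varphi$ in a compact subset of $(0,\pi)$.

Let $\Psi(\varphi)$ be the product of $S$ over the $3n$ angles. For an operator $a$, let $\bar a$ be obtained by conjugating the coefficients; for instance $\bar Z_1$ has $e^{-i\varphi_1}$ in place of $e^{i\varphi_1}$. One checks on $X$ and $Y$ that conjugate operators commute with unconjugated ones. The functional equation of $S$ gives
$$\frac{X\Psi}\Psi=\frac{e^{i\varphi_1}\sin\varphi_2}{\sin(\varphi_1+\varphi_2)},\qquad\frac{Y\Psi}\Psi=\frac{e^{-i\varphi_2}\sin\varphi_1}{\sin(\varphi_1+\varphi_2)} .$$
These add up to $1$, so that
\begin{equation}\label{eq:kill}
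P_j\Psi=\bar P_j\Psi=0 .
\end{equation}

\begin{lemma}\label{lm:gap}
For $\beta\in\Delta$ and $y\in E$, let $I_\beta(y)=\re V(\beta+iy)-V(\beta)$. There are constants $c,C>0$, locally uniform in $\beta$, such that $I_\beta(y)\geq c|y|-C$. Moreover $I_\beta(y)\geq c_\beta\min(|y|,|y|^2)$ for some $c_\beta>0$.
\end{lemma}

\begin{proof}
It is enough to treat one tetrahedron. We have
$$\dr_y\re\cL(x+iy)=\arg\sin(x+iy)=\arctan(\cot x\tanh y),$$
so $\re\cL(x+iy)=(\pi/2-x)|y|+O(1)$. If $|y_1|=|y_2|+|y_3|$, this gives $I_\beta(y)=\beta_3|y_2|+\beta_2|y_3|+O(1)$. The first bound follows.

At a critical point of $I_\beta$, the three numbers $\sin\psi_j$, $\psi_j=\beta_j+iy_j$, have the same argument. The identity
$$\sin^2\psi_1=\sin^2\psi_2+\sin^2\psi_3-2\sin\psi_2\sin\psi_3\cos\psi_1$$
then shows that $\cos\psi_1$ is real, so $y_1=0$. Likewise $y_2=y_3=0$. Hence $0$ is the only minimum of $I_\beta$. It is non-degenerate by (B), and the second bound follows.
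\end{proof}

By (\ref{eq:S}) and the bound $\cL'(\varphi)=O(1+|\im\varphi|)$, for $\beta$ in a compact subset of $\Delta$ and $\nu\in E$ bounded,
\begin{equation}\label{eq:bound}
|\Psi(\kappa\beta+\eta\nu+iy)|\leq C\exp\left(-\frac{V(\beta)+I_\beta(y)}\eta+C|y|\right).
\end{equation}

\pg{The integrals.}
Let $\pr:\sA\to E/\Lambda$ be the affine projection along $\Lambda$ which sends $\sB$ to $0$. The set $\Theta=\pr(\Delta)$ is open and convex. It contains $0$ for $T$ and $T'$, but perhaps not for the other triangulations.

Fix a compact subset of $\Theta$, and call $t\in\Gamma$ {\it admissible} if $2\eta t$ belongs to it. Let $a,a'$ be monomials whose degrees are within a fixed distance of an admissible $t$. For small $\eta$, there is $\alpha\in\sB$ such that $\alpha+\eta(\nu_a+\nu_{a'})/\kappa$ lies in a fixed compact subset of $\Delta$. We put
$$F(a,a')=\eta^{-n/2}\int_\Lambda\exp\left(\frac{\kappa f(\alpha)+i\,df(y)}\eta\right)(a\bar a'\Psi)(\kappa\alpha+iy)\,dy .$$
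The coefficient of $a\bar a'$ grows like $\exp|\omega(y,\nu_a-\nu_{a'})|$. For $y\in\Lambda$ this depends only on the difference of the degrees, which is bounded. So the integral converges for small $\eta$, by (\ref{eq:bound}) and Lemma \ref{lm:gap}. By Cauchy's theorem it does not depend on $\alpha$.

\begin{lemma}\label{lm:F}
$F$ extends to a sesquilinear form on the elements of $\cN$ supported near an admissible $t$. Its value is unchanged when either argument is replaced by one equivalent to it for $\sim_t$. For a move, if $t\in\Gamma_-$ is admissible for both triangulations, then $F_+=cF_-$ on the elements of $\cN_-$ supported near $t$, with $c>0$ independent of $\eta$.
\end{lemma}

\begin{proof}
Let $a_0$ have degree $0$. Replacing $a$ by $a_0a$ multiplies the integrand by $c_{a_0}$ and translates its argument by $\eta\nu_{a_0}\in\Lambda$. Moving the contour back multiplies the weight by $e^{-df(\nu_{a_0})}$. So $F(a_0a,a')=\chi(a_0)F(a,a')$, and similarly $F(a,a_0a')=\overline{\chi(a_0)}F(a,a')$. This proves the first assertion. The second follows from (\ref{eq:kill}), since conjugate and unconjugated operators commute.

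For the third, take $a,a'$ in the group generated by the $A_j,A_j'$ and the monomials of the other tetrahedra. Their coefficients, and the weight, only depend on $p(\varphi)$. Their shifts preserve the relation $\sum(a_j+b_j)=\pi+\eta$. Integrate first along the fibers of $p$, using (\ref{eq:beta}). The three factors $S(a_j+b_j)$ cancel the factors $S(c_j)$. The other six are those of the old tetrahedra, by (\ref{eq:p}). The factor $\sqrt\eta$ accounts for the change in $n$.
\end{proof}

\begin{lemma}\label{lm:laplace}
Let $U=V-f$ and $\alpha\in\sB\cap\Delta$. Let $x\in\cN$ be a fixed element whose coefficients are holomorphic at $\eta=0$. Then, as $\eta\to0$,
$$F(x,x)=O\big(\eta^{-n/2}e^{-U(\alpha)/\eta}\big).$$
If $\alpha$ is a critical point of $U$ on $\sB$, with shapes $w$, then $e^{U(\alpha)/\eta}F(x,x)\to C|x(w)|^2$, where $C>0$ and $x(w)$ is computed at $\eta=0$.
\end{lemma}

\begin{proof}
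Use the contour through $\kappa\alpha$ for all the monomials of $x$. The first claim follows from (\ref{eq:bound}) and Lemma \ref{lm:gap}.

For the second, (\ref{eq:S}) shows that for bounded $y$ the weight times $\Psi$ is
$$\exp\big(-U(\alpha+iy)/\eta+\phi(y)+O(\eta)\big),$$
with $\phi$ analytic and $\phi(0)$ real. By (B), $U(\alpha+iy)-U(\alpha)$ is a positive definite quadratic form on $\Lambda$, up to $O(|y|^3)$. The functional equation of $S$ shows that $a\bar a'\Psi/\Psi\to a(w)\overline{a'(w)}$ as $y\to0$ and $\eta\to0$. Substitute $y=\sqrt\eta\,y'$ and apply dominated convergence, which is justified by (\ref{eq:bound}) and the second bound of Lemma \ref{lm:gap}.
\end{proof}

\pg{Proof of Theorem \ref{tm:path}.}
We evaluate the integrals on the elements of Proposition \ref{pr:wronskian}, in three steps.

\step{1. From formal series to functions.}
Let $\kk$ be the field of meromorphic functions of $\eta$ on $\C$. It is a dense subfield of $\C((\eta))$, and it contains $q$ and all the $\chi(a)$.

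Consider the finitely many coefficients of $e_0$, for $T$ and for $T'$. There is a $\kk$-linear map $\varpi:\C((\eta))\to\kk$ which fixes each of them modulo $\eta\cO$. To construct it, take a basis of their $\kk$-span, send each basis element to a close enough approximation in $\kk$, and extend linearly.

Apply $\varpi$ to the coefficients of all the $e_t$, and of the elements $x_j$ in all the relations $\sim_t$. Multiplication by $P_j$ and the inclusions $\cN_-\subset\cN_+$ are defined over $\kk$. So Proposition \ref{pr:wronskian} remains true, now with coefficients in $\kk$, those of $e_0$ for $T$ and $T'$ being holomorphic at $0$. Only countably many coefficients are involved. From now on $\eta$ tends to $0$ avoiding their poles.

\step{2. An invariant of the sequence.}
For each move, choose $\beta\in\Delta_+$ with $c_1+c_2+c_3=2\pi$; for example, take $a_j=b_j=\pi/6$ and regular tetrahedra elsewhere. Then $p(\beta)\in\Delta_-$. The point $\pr(\beta)$ has level $0$, and is identified with $\pr(p(\beta))$.

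For each triangulation, choose a compact convex subset of $\Theta$ whose interior contains the points coming from the adjacent moves, and also $0$ in the case of $T$ and $T'$. For small $\eta$, any two $t$ with $2\eta t$ in this set can be joined by steps of plus or minus a basis vector, staying in a slightly larger compact subset of $\Theta$. By Proposition \ref{pr:wronskian}(2) and Lemma \ref{lm:F}, the number
$$J=F(e_t,e_t)$$
is therefore the same for all these $t$.

For each move, take $t\in\Gamma_-$ with $2\eta t$ close to $\pr(\beta)$. Proposition \ref{pr:wronskian}(3) and Lemma \ref{lm:F} give $J_+=cJ_-$. Following the sequence, we find
\begin{equation}\label{eq:J}
F_T(e_0,e_0)=c\,F_{T'}(e_0,e_0)
\end{equation}
for all small $\eta$ under consideration, with $c>0$ independent of $\eta$.

\step{3. End of the proof.}
On $T$, the solution $z$ is a critical point of $U$ on $\sB$, with $U(z)=V(z)$, and $e_0(z)\neq0$. By Lemma \ref{lm:laplace}, the left side of (\ref{eq:J}) is equivalent to a positive multiple of $e^{-V(z)/\eta}$.

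On $T'$, we have $\alpha'\in\sB\cap\Delta$. So the right side is at most $e^{-U(\alpha')/\eta}$ times a constant and a power of $1/\eta$. It follows that $U(\alpha')\leq V(z)$, which is (\ref{eq:main}).

Suppose finally that equality holds, and that $\alpha'$ is a positive solution $z'$ with $\sigma_{z'}=\sigma_z$. By (B), $z'$ is a critical point of $U$ on $\sB$. As in the proof of Lemma \ref{lm:trans}, it lies in $\TT$, and it is a common zero of the $P_j$. Now (\ref{eq:J}) and the second part of Lemma \ref{lm:laplace} show that $e_0(z')\neq0$. By Proposition \ref{pr:wronskian}(4), $z'=\zeta$. Thus $\dev_z$ gives the tetrahedra of $T'$ the shapes $z'$, and so it coincides with $\dev_{z'}$ up to a M\"obius transformation. Theorem \ref{tm:path} follows.

\end{document}
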